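\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notations}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\SB}{\mathrm{SB}}

\begin{document}

\title{Fundamental groups of spaces of arrangements in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fundamental group of the space of $n$ hyperplanes in general position in a complex affine or projective space of any dimension. The natural projections between these spaces are not fibrations, but they give exact sequences whose kernels are the higher braid groups of Manin and Schechtman. From this we derive an explicit presentation. We also show that, from nine lines or eight planes on, the group has no finite classifying space, and we determine which very generic discriminantal arrangements are aspherical.
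\end{abstract}

\maketitle

\section{Introduction}

Manin and Schechtman \cite{MS} attached to a general position arrangement $\A$ of $n$ hyperplanes in $\CC^k$ the \emph{discriminantal arrangement} $\B(n,k,\A)$. Its complement consists of the parallel translates of $\A$ which remain in general position. For very generic $\A$, the fundamental group of this complement is the \emph{higher braid group} $P(n,k)$, and $P(n,1)$ is the pure braid group. The nilpotent completion of $P(n,k)$ was studied in \cite{MS,Ko}, and a presentation was given by Lawrence \cite{La}. Falk \cite{Fa} observed that the combinatorics of $\B(n,k,\A)$ depends on $\A$. The very generic case was described by Athanasiadis \cite{At}, and Libgober and Settepanella \cite{LS} found the geometric conditions under which additional strata of codimension two appear.

A second generalization of the pure braid group arises when the hyperplanes are also allowed to turn. Let $\G_n(\CC^k)$ and $\G_n(\PP^k)$ be the spaces of ordered $n$-tuples of hyperplanes in general position. The problem of calculating their fundamental groups is raised in \cite{LS}, where the main obstacle is explained. For $k=1$ one uses the fibrations of Fadell and Neuwirth \cite{FN}. For $k\ge2$ the fibers of the corresponding maps are complements of discriminantal arrangements, and their topology jumps. For $k=2$, Moulton \cite{Mo} constructed a finitely presented group mapping onto the fundamental group; see also \cite{DO}. An unpublished manuscript of Terasoma \cite{Te} concerns the same groups. We have not been able to consult it, and it may overlap with Sections \ref{sec:exact}--\ref{sec:main}.

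In this paper we calculate these groups for all $n$ and $k$. We first show that the jumps of the fibers are invisible to the fundamental group (Theorem \ref{thm:exact}). For instance, taking the trace at infinity gives an exact sequence
\[
1\to P(n,k)\to\pi_1(\G_n(\CC^k))\to\pi_1(\G_n(\PP^{k-1}))\to1 .
\]
Let $\Gamma(n,k)$ be the fundamental group of the space of general position arrangements in $\PP^k$ with chosen equations. Forgetting the hyperplanes one at a time exhibits it as an iterated semidirect product of higher braid groups.

Our main result, Theorem \ref{thm:main}, is a presentation of $\Gamma(n,k)$. There is one generator $\gamma_I$ for each subset $I\subset\{1,\dots,n\}$ of cardinality $k+1$. Two generators commute if their index sets do not interlace. They commute up to an explicit conjugation if the sets interlace and differ in more than one element. Finally, there is a cyclic relation for each set of cardinality $k+2$ and for each set of cardinality $k$. Omitting the last family gives a presentation of $P(n,k)$. The fundamental groups of $\G_n(\PP^k)$, of $\G_{n-1}(\CC^k)$ and of the moduli space $X(n,k)=\G_n(\PP^k)/\mathrm{PGL}_{k+1}$ are quotients of $\Gamma(n,k)$ by explicit central elements.

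The other classical consequence of the Fadell--Neuwirth fibrations is a finite classifying space, and this does not generalize. Using the configurations of Pappus and M\"obius, we show that $\pi_1(X(n,k))$ has an infinite dimensional homology group if $k=2$ and $n\ge9$, or if $k\ge3$ and $n\ge k+5$ (Theorem \ref{thm:finite}). This decides whether $X(n,k)$ is aspherical in all cases except seven and eight lines in the plane and their Gale transforms, which we leave open. We also show that a very generic $\B(n,k,\A)$ is aspherical exactly when $k=1$, $n\le k+2$ or $(n,k)=(5,2)$ (Theorem \ref{thm:MS}). The negative half of this last statement overlaps with the results of Saito and Yamagata \cite{SY}, obtained by a different method.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and recalls facts on plane sections. Section \ref{sec:exact} contains the exact sequences. Section \ref{sec:braid} gives the presentation of $P(n,k)$, and Section \ref{sec:main} that of $\Gamma(n,k)$. The last section treats finiteness properties and asphericity.

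\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of arrangements}\label{spaces}
Write $[n]=\{1,\dots,n\}$. For $n\ge k+1$, let $M(n,k)$ be the space of complex $(k+1)\times n$ matrices all of whose maximal minors $p_I$ are non-zero, and put $\Gamma(n,k)=\pi_1(M(n,k))$. The columns are equations of $n$ hyperplanes in general position, so $\G_n(\PP^k)=M(n,k)/(\CC^*)^n$. Affine hyperplanes are said to be in general position if they are so together with the hyperplane at infinity.

For $n\ge k+2$, the first $k+2$ hyperplanes form a projective frame. Hence $X(n,k)$ is a direct factor of $\G_n(\PP^k)$ and of $\G_{n-1}(\CC^k)$, and
\[
M(n,k)\cong \mathrm{GL}_{k+1}\times(\CC^*)^{n-1}\times X(n,k).
\]
Put $k'=n-k-2$. Making the first $k+1$ columns the identity matrix identifies $X(n,k)$ with the space of $(k+1)\times(k'+1)$ matrices whose minors of all sizes are non-zero, up to rescaling of rows and columns. Transposition gives the Gale transform $X(n,k)\cong X(n,k')$.

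\subsection{Families and their plane sections}\label{families}
A \emph{family of arrangements} in a vector space $V$, over a smooth connected variety $B$, is a finite collection of regular maps $\ell_a:B\to V^*$ whose values at every $b\in B$ are non-zero and pairwise non-proportional. Put
\[
E=\{(b,v)\in B\times V:\ \ell_a(b)(v)\ne0\text{ for all }a\},
\]
and let $E_b$ be the fiber over $b$.

We call $b$ \emph{good} if three of the forms are linearly dependent at $b$ only when they are dependent at all points of $B$. Let $\varphi:\CC^3\to V$ be linear. We call the pair $(b,\varphi)$ good if the forms $\ell_a(b)\circ\varphi$ are non-zero and pairwise non-proportional, and three of them are dependent only when the corresponding $\ell_a$ are dependent at all points of $B$. Let $E_{b,\varphi}=\varphi^{-1}(E_b)$.

\begin{lemma}\label{lem:good}
For a good pair, $\pi_1(E_{b,\varphi})\to\pi_1(E_b)$ is an isomorphism. The homomorphisms $\pi_1(E_b)\to\pi_1(E)$ for different good $b$ agree up to an isomorphism of the sources and a change of base point.
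\end{lemma}

\begin{proof}
Good pairs form a Zariski open, hence connected, set on which the intersection lattice in $\CC^3$ is constant. By Thom's isotopy lemma, the $E_{b,\varphi}$ form a locally trivial fibration over it (see \cite{Ra2}). For fixed good $b$, the first claim holds for general $\varphi$ by Zariski's theorem on plane sections, and therefore for all good $\varphi$. The second claim follows from the first and the local triviality.
\end{proof}

\subsection{Discriminantal arrangements}\label{discr}
Let $A\in M(n,k-1)$ be a matrix of equations for the trace of $\A$ at infinity, and append to it a row $x\in\CC^n$. The maximal minors $p_I$, $|I|=k+1$, become linear forms in $x$, and $p_I$ involves exactly the $x_i$ with $i\in I$. Their kernels form $\B(n,k,\A)$. This is a family of arrangements over $M(n,k-1)$. Very generic $A$ are good, so $P(n,k)$ is the fundamental group of any good fiber. For $k=0$ we take the coordinate hyperplanes, so $P(n,0)=\ZZ^n$.

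Given $n$ vectors in general position in $\CC^d$, the hyperplanes spanned by $d-1$ of them form the essential part of a discriminantal arrangement $\B(n,n-d,\A)$, where $\A$ is obtained by the Gale transform (\cite{Fa}, \cite[Section 4]{LS}).

\subsection{Braid monodromy of real arrangements}
Consider finitely many points of $\CC$ with distinct real parts. The \emph{standard generators} of the fundamental group of their complement start at a base point far above the points, descend vertically to one point, encircle it counterclockwise and return. Loops are composed from left to right. Thus the product of the standard generators, in the order of increasing real part, is a large circle. The \emph{cyclic relation} for $g_1,\dots,g_r$ states that $g_1\cdots g_r$ commutes with every $g_i$.

The following is a dual form of the presentation of Randell \cite{Ra1} and Salvetti \cite{Sa}.

\begin{lemma}\label{lem:real}
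Let $q_a=(\xi_a,\eta_a)\in\RR^2$ be finitely many points with $\xi_1<\xi_2<\cdots$ and with distinct $\eta_a$. The fundamental group of the complement in $\CC^3$ of the planes $s=\xi_ax+\eta_ay$ is generated by the standard generators $\gamma_a$ of the line $x=1$, $y=0$.

Defining relations are as follows. For each line $\Lambda\subset\RR^2$ containing at least two of the points, take the cyclic relation for the elements $u_a\gamma_au_a^{-1}$, $q_a\in\Lambda$. Here $u_a$ is the ordered product of those $\gamma_b$, $b<a$, for which $q_b$ lies above $\Lambda$.
\end{lemma}

\begin{proof}
Since the $\eta_a$ are distinct, $x=1$ is a generic plane section. We apply the Zariski--van Kampen theorem to its projection to the $y$-line. The singular values of $y$ are real. For $y$ in the upper half plane, $(\xi,\eta)\mapsto\xi+\eta y$ identifies $\RR^2\setminus\{q_a\}$ with the fiber. When $y$ moves from $0$ to $\sqrt{-1}$ the punctures move vertically, so the $\gamma_a$ become the standard generators of $\RR^2\setminus\{q_a\}$.

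As $y$ approaches a singular value from above, the lines $\Lambda$ of one direction are contracted to points. So the braid monodromy consists of the full twists about the straight segments spanned by the points on each $\Lambda$. The loop which reaches $q_a$ by running from the far left along the upper side of $\Lambda$ is $u_a\gamma_au_a^{-1}$.
\end{proof}

\section{Exact sequences for projections}\label{sec:exact}

We begin with a form of the van Kampen theorem for maps with a section (cf. \cite{Le,Sh}).

\begin{lemma}\label{lem:section}
Let $Y$ be a smooth connected variety, $Z\subset Y\times\CC^d$ a Zariski open set, and $\sigma$ a continuous section of $Z\to Y$. Suppose $Z$ is a locally trivial fibration over a dense Zariski open set $Y^\circ$, and let $y\in Y^\circ$. Let $H=\ker(\pi_1(Y^\circ)\to\pi_1(Y))$ act on $\pi_1(Z_y)$ by means of $\sigma$. Then
\[
\pi_1(Z_y)\to\pi_1(Z)\to\pi_1(Y)\to1
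\]
is exact, and the kernel of the first map is normally generated by the elements $g^{-1}h(g)$ with $g\in\pi_1(Z_y)$, $h\in H$.
\end{lemma}

\begin{proof}
The preimage $Z^\circ$ of $Y^\circ$ has fundamental group $\pi_1(Z_y)\rtimes\pi_1(Y^\circ)$. The divisors in $Z\setminus Z^\circ$ are the preimages of the irreducible divisors $D\subset Y\setminus Y^\circ$, and these preimages are irreducible. Each point of $\sigma(D)$ has a product neighborhood in $Z$. So $\sigma$ takes a meridian of $D$ to a loop freely homotopic to a meridian of its preimage. Hence $\pi_1(Z)$ is the quotient of the semidirect product by the normal closure of $\sigma_*H$.
\end{proof}

We also use Nori's lemma \cite[Lemma 1.5]{No}: if $Z\to Y$ is a smooth surjective morphism of smooth connected varieties with connected fibers, then $\pi_1(Z_y)\to\pi_1(Z)\to\pi_1(Y)\to1$ is exact for general $y$.

\begin{proposition}\label{prop:exact}
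Suppose that for a family of arrangements the map $E\to B$ has a continuous section. Then for every good $b$ the sequence
\[
1\to\pi_1(E_b)\to\pi_1(E)\to\pi_1(B)\to1
\]
is split exact.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:good} we may take $b$ general. Let $B^\circ$ be a dense Zariski open set over which $E$ is locally trivial. By Lemma \ref{lem:section}, we must show that the meridians of the divisors $D\subset B\setminus B^\circ$ act trivially on $\pi_1(E_b)$. Choose $v\in V$ such that
\[
B'=\{b:\ \ell_a(b)(v)\neq0\text{ for all }a\}
\]
is non-empty and meets each of these divisors, and let $E'$ be the preimage of $B'$. By the same lemma applied to $E'\to B'$, it suffices to show that $\pi_1(E_b)\to\pi_1(E')$ is injective.

Write $V=V'\oplus\CC v$ and $Y=B'\times V'$. Then $E'\subset Y\times\CC$ is the complement of the graphs of the functions
\[
\tau_a(b,v')=-\ell_a(b)(v')/\ell_a(b)(v).
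\]
It has the section $1+\max|\tau_a|$, and it is locally trivial over the set $Y^\circ$ where the $\tau_a$ are distinct. Let $\Phi$ be the fundamental group of the fiber, a punctured line.

We apply Lemma \ref{lem:section} over $Y$ and over $\{b\}\times V'$. The kernel of $\Phi\to\pi_1(E')$ is determined by the action of $H=\ker(\pi_1(Y^\circ)\to\pi_1(B'))$. The map $\Phi\to\pi_1(E_b)$ is onto, and its kernel is determined in the same way by the action of $\pi_1(Y^\circ_b)$.

Since the forms are nowhere proportional, every fiber of $Y^\circ\to B'$ is a non-empty Zariski open subset of $V'$. By Nori's lemma, $\pi_1(Y_b^\circ)$ maps onto $H$. So the two kernels coincide, which proves the injectivity.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $k\ge1$.

1. For $n\ge k+1$, the trace at infinity induces an exact sequence
\[
1\to P(n,k)\to\pi_1(\G_n(\CC^k))\to\pi_1(\G_n(\PP^{k-1}))\to1 .
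\]

2. For $n\ge k+2$, the map $M(n,k)\to M(n-1,k)$ forgetting the last column has a continuous section and induces a split exact sequence
\[
1\to P(n-1,n-k-2)\to\Gamma(n,k)\to\Gamma(n-1,k)\to1 .
\]
\end{theorem}

\begin{proof}
1. The family $E\to M(n,k-1)$ of subsection \ref{discr} has the section $x_i=R^i$, where $R$ is a sufficiently large continuous function of $A$. Indeed, each $p_I$ becomes a polynomial in $R$ whose leading coefficient is nowhere zero. So Proposition \ref{prop:exact} applies.

Dividing both spaces by the free action of $(\CC^*)^n$ gives $\G_n(\CC^k)\to\G_n(\PP^{k-1})$, and divides both fundamental groups by the image of $\ZZ^n$. Along the loop $(a_j)\in\ZZ^n$, the minor of $A$ with columns $J$ has winding number $\sum_{j\in J}a_j$. Since $0<|J|<n$, the group $\ZZ^n$ injects into $\Gamma(n,k-1)$. Hence the kernel is unchanged.

2. Let $v_1,\dots,v_{n-1}$ be the first columns. The fiber is the complement of the hyperplanes spanned by $k$ of them. These hyperplanes are distinct and form the essential part of an arrangement $\B(n-1,n-k-2,\A)$. A section is given as before by $v_n=\sum_{i\le k+1}R^iv_i$, and Proposition \ref{prop:exact} applies again.
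\end{proof}

\section{A presentation of the higher braid groups}\label{sec:braid}

We need a presentation of $P(n,k)$ which behaves well when index sets are replaced by their complements. In this section $k\ge0$.

\begin{notation}\label{not}
The letters $I,J,L$ denote subsets of $[n]$ of cardinality $k+1$.
\begin{itemize}
\item We write $I\prec J$ if the largest element of the symmetric difference $I\triangle J$ lies in $J$. For a family $S$ of subsets, $\gamma_S$ is the product of the $\gamma_I$, $I\in S$, in increasing order.
\item Two sets $I\ne J$ \emph{interlace} if the elements of $I\triangle J$, in increasing order, belong alternately to the two sets. They are \emph{adjacent} if $|I\setminus J|=1$.
\item A \emph{packet} consists of all $I$ contained in a given set of cardinality $k+2$. A \emph{copacket} consists of all $I$ containing a given set of cardinality $k$.
\item For $I\prec J$ and $m=\max(I\triangle J)$, put
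\begin{align*}
W(I,J)&=\{L\prec J:\ L\cap[m,n]=J\cap[m,n]\},\\
W^*(I,J)&=\{L\succ I:\ L\cap[m,n]=I\cap[m,n]\}.
\end{align*}
In the order $\prec$, the set $I$ is followed by the members of $W^*(I,J)$, then by those of $W(I,J)$, and then by $J$.
\end{itemize}
\end{notation}

We shall consider the following relations.
\begin{itemize}
\item[(R1)] $[\gamma_I,\gamma_J]=1$ if $I$ and $J$ do not interlace.
\item[(R2)] $[\gamma_I,\gamma_W\gamma_J\gamma_W^{-1}]=1$, where $W=W(I,J)$, if $I\prec J$ interlace and are not adjacent.
\item[(R3)] $[\gamma_I,\gamma_S]=1$ if $S$ is a packet and $I\in S$.
\item[(R4)] $[\gamma_I,\gamma_S]=1$ if $S$ is a copacket and $I\in S$.
\end{itemize}
We write (R2$^*$) for (R2) with $W^*(I,J)$ in place of $W(I,J)$.

\subsection{A plane section}
Fix real numbers $0<t_1<\dots<t_n$, algebraically independent over $\mathbb Q$, each sufficiently large in terms of the preceding ones. Let $h_j(I)$ and $e_j(I)$ be the complete and elementary symmetric functions of the $t_i$, $i\in I$, and let $V_I$ be their Vandermonde determinant. Put $\tau^j=(t_1^j,\dots,t_n^j)$. The matrix with rows
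\begin{equation}\label{eq:plane}
\tau^0,\ \dots,\ \tau^{k-1},\ \ s\tau^k-x\tau^{k+1}-y\tau^{k+2}
\end{equation}
has minors $p_I=V_I\,(s-h_1(I)x-h_2(I)y)$. This plane section of a discriminantal arrangement is of the kind considered in Lemma \ref{lem:real}, with
\[
q_I=(h_1(I),h_2(I)).
\]
The abscissae of these points are ordered by $\prec$. We denote the standard generators by $\gamma_I$.

\begin{lemma}\label{lem:points}
1. Three of the points $q_I$ are collinear if and only if their indices lie in one packet.

2. If $I\prec J$ and $L\in W^*(I,J)$, then $q_L$ lies below the line $q_Iq_J$.

3. Let $I\prec J$ interlace without being adjacent, and let $m=\max(I\triangle J)$. Then $q_J$ lies below the line of the packet of $I\cup\{m\}$.
\end{lemma}

\begin{proof}
For $K\subset[n]$, put $f_K(L)=h_2(L)-e_1(K)h_1(L)+e_2(K)$. This is an affine function of $q_L$, and it equals the coefficient of $z^2$ in
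\begin{equation}\label{eq:gen}
\prod_{i\in K\setminus L}(1-t_iz)\Big/\prod_{i\in L\setminus K}(1-t_iz).
\end{equation}
If $|K|=k+2$, it vanishes on the packet of $K$. So the points of a packet are collinear.

Conversely, let $q_I,q_J,q_L$ be collinear. Then they are collinear identically in the $t_i$. No index $m$ lies in exactly one of the three sets: varying $t_m$ would move one point along a parabola and fix the other two. So, with $K=I\cup J\cup L$, the sets $K\setminus I$, $K\setminus J$, $K\setminus L$ are disjoint and have the same cardinality $d$. By \eqref{eq:gen}, an affine transformation takes our three points to the values of $(e_1,e_2)$ on these three sets. For $d\ge2$ these values are arbitrary points of $\CC^2$. Hence $d=1$, which proves 1.

For 2, let $m=\max(I\triangle J)$. Deleting the common elements larger than $m$ acts on $q_I,q_J,q_L$ by a translation and a vertical shear, so we may assume there are none. Then the slope of $q_Iq_L$ depends only on the $t_i$ with $i<m$, while the slope of $q_Iq_J$ tends to $+\infty$ with $t_m$.

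For 3, let $K=I\cup\{m\}$. The largest element $a$ of $K\triangle J$ lies in $K$, and the next one lies in $J$. By \eqref{eq:gen}, $f_K(J)$ is linear in $t_a$ with a negative coefficient. Hence $f_K(J)<0$.
\end{proof}

The forms $p_I$ of one packet span a space of dimension two for every $A$. So by part 1 the section \eqref{eq:plane} is good, and its fundamental group is $P(n,k)$.

\subsection{Simplification of the relations}

\begin{proposition}\label{prop:MS}
The group $P(n,k)$ has generators $\gamma_I$ and defining relations {\rm(R1)}, {\rm(R2)}, {\rm(R3)}.
\end{proposition}

\begin{proof}
For $m\notin I$, let $C=C(I,m)$ be the family of all $J\succ I$ with $\max(I\triangle J)=m$, and let $\Lambda$ be the line of the packet of $I\cup\{m\}$. The members of $C$ whose points lie on $\Lambda$ are exactly those adjacent to $I$. For $J\in C$, the family $W=W(I,J)$ consists of the members of $C$ preceding $J$. We put $\bar\gamma_J=\gamma_W\gamma_J\gamma_W^{-1}$.

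The relations of Lemma \ref{lem:real} are equivalent to the following.
\begin{itemize}
\item[(a)] For all $I$, $m$ and $J\in C$, the element $\gamma_I$ commutes with $\gamma_J$ if $q_J$ is above $\Lambda$, and with $\bar\gamma_J$ if $q_J$ is below $\Lambda$.
\item[(b)] For $m>\max I$, the cyclic relation holds for $\gamma_I$ and the elements $u_J\gamma_Ju_J^{-1}$ with $J\in C$, $q_J\in\Lambda$. Here $u_J$ is the ordered product of the $\gamma_L$ with $L\in C$, $L\prec J$ and $q_L$ above $\Lambda$.
\end{itemize}
Indeed, (b) is the relation of a packet, by Lemma \ref{lem:points}(2). The other relations say that $\gamma_I$ commutes with the loop reaching $q_J$ along the segment from $q_I$, whenever $J\in C$ is not adjacent to $I$.

To rewrite these, consider two sectors with vertex $q_I$, cut off by a vertical line just after the last point of $C$. The upper sector lies between $\Lambda$ and the upward vertical ray. The lower one lies between $\Lambda$ and a ray which passes below the points of $C$ and above all points whose indices lie between $I$ and $C$. Such a ray exists by Lemma \ref{lem:points}(2). Each sector contains exactly the points of $C$ on its side of $\Lambda$, and the loops along segments generate the fundamental group of the punctured sector. For the upper sector, this group is also generated by the $\gamma_J$. For the lower one, it is generated by the loops which follow the lower ray and then rise vertically, and these are the $\bar\gamma_J$. This gives (a).

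Now put $c_{I,J}(x)=|I\cap[x]|-|J\cap[x]|$, and write $I\le J$ if $c_{I,J}\ge0$. The order $\prec$ is a linear extension of this partial order. Divide $C$ into three parts:
\[
C_1=\{J:\ I\not\le J\},\qquad C_2=\{J:\ 0\le c_{I,J}\le1\},\qquad C_3=C\setminus(C_1\cup C_2).
\]
Thus $C_1$ consists of the members incomparable with $I$, and $C_2$ of those interlacing $I$. Listing $C_1$, then $C_2$, then $C_3$, each in the order $\prec$, gives another linear extension of $\le$ on $C$.

Let (R0) be the part of (R1) stating that generators with incomparable indices commute. Any two linear extensions are connected by transpositions of neighboring incomparable elements. So, if (R0) holds within $C$, then $\bar\gamma_J$ may be computed using the new order.

\emph{Step 1: {\rm(a)} implies {\rm(R0)}.} We use induction on $m=\max(I\triangle J)$, so (R0) is known within $C$. For $J\in C_1$, the element $\bar\gamma_J$ is then the conjugate of $\gamma_J$ by generators indexed by earlier members of $C_1$. By induction on $J$, these commute with $\gamma_I$. Hence both forms of (a) are equivalent to $[\gamma_I,\gamma_J]=1$. The same computation shows that (R0) implies (a) for $J\in C_1$.

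\emph{Step 2: given {\rm(R0)}, the relations {\rm(b)} are equivalent to {\rm(R3)}.} Let $q_J\in\Lambda$, so that $J\in C_2$. By Lemma \ref{lem:points}(3), the factors of $u_J$ are indexed by $C_1\cup C_3$. Those from $C_3$ can be moved to the right end of $u_J$, and they commute with $\gamma_J$. The members of $C_1$ following $J$ are also incomparable with $J$. Therefore $u_J\gamma_Ju_J^{-1}=u\gamma_Ju^{-1}$, where $u$ is the ordered product over all members of $C_1$ lying above $\Lambda$. The element $u$ is independent of $J$ and commutes with $\gamma_I$, which proves the claim.

\emph{Step 3: the remaining relations.} By Lemma \ref{lem:points}(3), the relations (a) for $J\in C_2$ are exactly (R2). So assume (R0), (R2) and (R3), and let $J\in C_3$. We show that $\gamma_I$ commutes with $\gamma_J$ if and only if it commutes with $\bar\gamma_J$. By induction we may assume (R1) for all pairs whose first member precedes $I$, and for the pairs $(I,L)$ with $L\in C_3$, $L\prec J$.

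Write the ordered product over the packet of $I\cup\{m\}$ as $v\gamma_I\delta$. Here $\delta$ is the product over the members of $C$ adjacent to $I$. By (R3), $v\gamma_I\delta=\gamma_I\delta v$, and $\delta v$ commutes with $\gamma_I$. A factor $\gamma_{I'}$ of $v$ has $I'\prec I$, and $I'$ agrees with $I$ below $m$. For $L\in C_3$ there is $x<m$ with $c_{I',L}(x)=c_{I,L}(x)\ge2$, so $I'$ and $L$ do not interlace. Hence $v$ commutes with $\gamma_L$ for all $L\in C_3$.

In the word $\gamma_{C_1}\gamma_{C_2}$, move to the left end the factors $\gamma_L$ with $L\in C_2$ not adjacent to $I$, beginning with the last one. This gives
\[
\gamma_{C_1}\gamma_{C_2}=\phi\,\gamma_{C_1}\delta,
\]
where $\phi$ is a product of the corresponding $\bar\gamma_L$. By (R2), $\phi$ commutes with $\gamma_I$. It follows that $\bar\gamma_J$ is the conjugate of $\gamma_J$ by
\[
\phi\cdot\gamma_{C_1}\cdot\delta v\cdot\gamma_{\{L\in C_3:\,L\prec J\}},
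\]
and all four factors commute with $\gamma_I$. This completes the proof.
\end{proof}

\begin{corollary}\label{cor:dual}
1. The relations {\rm(R2$^*$)} hold in $P(n,k)$.

2. Let $n\ge k+2$, and consider the planes $u-e_1(I)x+e_2(I)y=0$ in $\CC^3$. Three of them contain a common line only if their indices lie in one copacket. The fundamental group of their complement is generated by the standard generators of the line $x=1$, $y=0$, with defining relations {\rm(R1)}, {\rm(R2$^*$)}, {\rm(R4)}.
\end{corollary}

\begin{proof}
Move the base point along a large arc to the far left of the real axis. Complex conjugation then induces an automorphism $\kappa$ of $P(n,k)$ which inverts $\gamma_S$ for every initial segment $S$ of $\prec$.

1. Let $a=\gamma_{\{L\prec I\}}$ and $b=a\gamma_I\gamma_{W^*}$, where $W^*=W^*(I,J)$. Then
\[
\kappa(\gamma_I)=a\gamma_I^{-1}a^{-1},\qquad
\kappa(\gamma_W\gamma_J\gamma_W^{-1})=b\gamma_J^{-1}b^{-1}.
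\]
So $\kappa$ turns (R2) into (R2$^*$).

2. Let $I^c=[n]\setminus I$ and $e_j=e_j([n])$. Then
\[
e_1(I)=e_1-h_1(I^c),\qquad e_2(I)=h_2(I^c)-e_1h_1(I^c)+e_2 .
\]
Hence a linear change of coordinates identifies our planes with those of \eqref{eq:plane} for the sets $I^c$. On the line $x=1$, $y=0$ it is the half turn $s=e_1-u$. So the standard generators of the $u$-line are the loops approaching the punctures of the $s$-line from below. Up to a change of base point, these are the elements $\kappa(\gamma_{I^c})^{-1}$.

Their defining relations are those of Proposition \ref{prop:MS} with all generators inverted. Taking complements reverses $\prec$, preserves interlacing and adjacency, and interchanges $W$ with $W^*$ and packets with copackets. The resulting relations are (R1), (R2$^*$) and (R4).
\end{proof}

\section{Fundamental groups of spaces of arrangements}\label{sec:main}

Let $k\ge1$, and let $Q(s)$ be the matrix \eqref{eq:plane} with $x=1$, $y=0$. It lies in $M(n,k)$ unless $s=h_1(I)$ for some $I$. We again write $\gamma_I\in\Gamma(n,k)$ for the images of the standard generators of this line.

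\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n\ge k+1$.

1. The group $\Gamma(n,k)$ has generators $\gamma_I$, $|I|=k+1$, and defining relations {\rm(R1)}, {\rm(R2)}, {\rm(R3)}, {\rm(R4)}.

2. The elements $z_j=\gamma_{\{I:\,j\in I\}}$ and the ordered product $\Delta$ of all the generators are central. For $n\ge k+2$,
\begin{align*}
\pi_1(\G_{n-1}(\CC^k))&=\Gamma(n,k)/\langle z_1,\dots,z_{n-1}\rangle,\\
\pi_1(\G_n(\PP^k))&=\Gamma(n,k)/\langle z_1,\dots,z_n\rangle,\\
\pi_1(X(n,k))&=\Gamma(n,k)/\langle z_1,\dots,z_n,\Delta\rangle .
\end{align*}
\end{theorem}

\begin{proof}
For $n=k+1$ we have $M(n,k)=\mathrm{GL}_{k+1}$, and the statement is clear. Let $n\ge k+2$, and use induction on $n$.

\emph{The relations hold.} Relations (R1)--(R3) hold by Proposition \ref{prop:MS}. The exterior product of the rows maps $M(n,k)$ onto the space of decomposable vectors in $\Lambda^{k+1}\CC^n$ with non-zero coordinates. This map is an $\mathrm{SL}_{k+1}$-bundle, so it induces an isomorphism of fundamental groups. The vector
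\[
\tau^0\wedge\dots\wedge\tau^{k-2}\wedge
\bigl(u\,\tau^{k-1}\wedge\tau^k-x\,\tau^{k-1}\wedge\tau^{k+1}+y\,\tau^k\wedge\tau^{k+1}\bigr)
\]
is decomposable, because every bivector in a three-dimensional space is. Its coordinates are $V_I\,(u-e_1(I)x+e_2(I)y)$, and for $x=1$, $y=0$ it is the image of $Q(u)$. So (R4) holds by Corollary \ref{cor:dual}(2). We obtain a homomorphism $\psi_n:G_n\to\Gamma(n,k)$, where $G_n$ is the group defined by (R1)--(R4).

\emph{A limit of the line.} Fix $j$ and let $t_j$ tend to infinity in $\CC$. Substitute $s=t_j+u$ in $Q(s)$, divide the last row by $t_j$, and divide the $j$-th column by $t_j^{k-1}$. These rescalings are homotopic to the identity of $M(n,k)$. Uniformly for bounded $u$, the columns converge to
\begin{equation}\label{eq:limit}
v_i=(1,t_i,\dots,t_i^k)\quad(i\ne j),\qquad v_j=(0,\dots,0,1,u).
\end{equation}

Take $j=n$ and $t_n\to+\infty$. The limit is a line in the fiber of $M(n,k)\to M(n-1,k)$ over $b=(v_1,\dots,v_{n-1})$. Its punctures $u=e_1(J)$ are indexed by the subsets $J\subset[n-1]$ of cardinality $k$. Up to a simultaneous conjugation, the $\gamma_{J\cup\{n\}}$ are the images of its standard generators $g_J$.

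Put $\varphi(x,y,u)=(0,\dots,0,y,x,u)$, omitting $y$ if $k=1$. Then
\[
\det(v_J,\varphi(x,y,u))=V_J\,(u-e_1(J)x+e_2(J)y).
\]
Apply Corollary \ref{cor:dual}(2) to the $k$-element subsets of $[n-1]$. The forms $\det(v_J,\cdot)$ of one copacket span a space of dimension two at every point of $M(n-1,k)$, so the pair $(b,\varphi)$ is good. By Lemma \ref{lem:good} and Proposition \ref{prop:exact}, the kernel $\Pi$ of $\Gamma(n,k)\to\Gamma(n-1,k)$ therefore has generators $g_J$ and defining relations (R1), (R2$^*$), (R4).

\emph{The inductive step.} Let $N\subset G_n$ be generated by the $\gamma_L$ with $n\in L$. Since $G_n$ is a quotient of $P(n,k)$, the relations (R2$^*$) hold in it by Corollary \ref{cor:dual}(1). The substitution $J\mapsto J\cup\{n\}$ takes the relations (R1), (R2$^*$), (R4) to relations of the same kind. So $g_J\mapsto\gamma_{J\cup\{n\}}$ defines a surjection $\Pi\to N$. Its composition with $\psi_n$ is conjugate to the inclusion of $\Pi$. Hence $\psi_n$ maps $N$ isomorphically onto $\Pi$.

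We claim that $N$ is normal. Let $n\notin I$. The sets containing $n$ form the family $C(I,n)$. The group $N$ is generated by the following elements, since each differs from the corresponding $\gamma_L$ by a conjugation involving only earlier members of $C(I,n)$:
\begin{itemize}
\item the $\gamma_L$ with $L$ not interlacing $I$;
\item the $\bar\gamma_L$ with $L$ interlacing $I$ and not adjacent to it;
\item the $\gamma_L$ with $L$ adjacent to $I$.
\end{itemize}
The first two kinds commute with $\gamma_I$. Let $\delta\in N$ be the ordered product of the elements of the third kind. By (R3), conjugation by $\gamma_I^{\pm1}$ acts on them as conjugation by $\delta^{\mp1}$. This proves the claim.

Setting $\gamma_L=1$ for $n\in L$ turns the relations of $G_n$ into those of $G_{n-1}$. Thus $G_n/N=G_{n-1}$. Forgetting the last column of $Q(s)$ shows that the induced map to $\Gamma(n-1,k)$ is $\psi_{n-1}$. This is an isomorphism by induction, and hence so is $\psi_n$.

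\emph{The central elements.} Add to $t_j$ a large positive imaginary part. The punctures $h_1(I)$ with $j\in I$ rise vertically, and the others stay in place. So $z_j$ is a loop around the rising punctures. By \eqref{eq:limit}, it is freely homotopic to a circle on which $|u|$ is large, and hence to the rotation of the $j$-th column. Similarly, $\Delta$ is a circle on which $|s|$ is large, that is, the rotation of the last row. Orbits of circle actions are central.

These loops generate the fundamental group of $\mathrm{GL}_{k+1}\times(\CC^*)^n$, which gives the last two formulas. The last column defines a fibration of $M(n,k)$ over the $2$-connected space $\CC^{k+1}\setminus\{0\}$. Its fiber therefore has fundamental group $\Gamma(n,k)$, and the quotient of this fiber by $(\CC^*)^{n-1}$ is $\G_{n-1}(\CC^k)$.
\end{proof}

\begin{example}
For $k=1$, the relations (R1)--(R3) are a form of Artin's presentation of the pure braid group. For $n=4$, the only relation (R2) is $[\gamma_{13},\gamma_{14}\gamma_{24}\gamma_{14}^{-1}]=1$. For six lines in $\PP^2$ there are $20$ generators, $69$ relations (R1), $31$ relations (R2), $15$ packets and $15$ copackets.
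\end{example}

\section{Finiteness properties and asphericity}\label{sec:finite}

\subsection{Stallings--Bieri groups}
Let $U=\CC\setminus\{0,1\}$. The group $F=\pi_1(U)$ is free on a loop $\alpha$ around $1$ and a loop $\beta$ around $0$. Let $w:F\to\ZZ$ be the winding number around $0$, and put
\[
\SB_r=\Bigl\{(g_i)\in F^r:\ \sum w(g_i)=0\Bigr\},\qquad
E_r=\{x\in U^r:\ x_1\cdots x_r=1\}.
\]
The group $\pi_1(E_r)$ maps into $\SB_r$. The group $\SB_3$ is Stallings' example \cite{St} of a finitely presented group with infinitely generated $H_3$.

\begin{lemma}\label{lem:SB}
For $r\ge3$, the map $H_r(\SB_3\times\langle\alpha\rangle^{r-3};\CC)\to H_r(\SB_r;\CC)$ has infinite dimensional image.
\end{lemma}

\begin{proof}
For $\lambda\in\CC^*$, define a $1$-cocycle $d:F\to\CC$ by
\[
d(gh)=d(g)+\lambda^{w(g)}d(h),\qquad d(\alpha)=1,\qquad d(\beta)=0 .
\]
The cross product of $r$ copies of $d$ restricts to a class in $H^r(\SB_r;\CC)$ with trivial coefficients. The elements $\beta^m\alpha\beta^{-m},\alpha,\dots,\alpha$, taken in the $r$ different factors, generate a subgroup $\ZZ^r$ of $\SB_3\times\langle\alpha\rangle^{r-3}$. On its fundamental class, our class takes the value $\pm\lambda^m$. Since $\lambda$ is arbitrary, these fundamental classes, $m\in\ZZ$, are linearly independent.
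\end{proof}

Part 1 of the next lemma is an observation of Matei and Suciu (see \cite{Su}).

\begin{lemma}\label{lem:model}
1. For $c\ne0,1$, the inclusion into $U^3$ of the surface $Y_c=\{x_1x_2x_3=c\}$ identifies $\pi_1(Y_c)$ with $\SB_3$.

2. Let $r\ge4$ and $\varepsilon>0$. There is a map from a finite connected complex $\Sigma$ to $E_r$ which identifies $\pi_1(\Sigma)$ with $\SB_3\times\langle\alpha\rangle^{r-3}\subset F^r$, and on whose image
\[
\bigl||x_i|-1\bigr|<\varepsilon\quad(i\le3),\qquad |x_i-1|<\varepsilon\quad(i\ge4).
\]
\end{lemma}

\begin{proof}
1. The forms $X,\,Y,\,Z,\,X-Y,\,Y-Z,\,cZ-X$ define a family of arrangements over $c\in\CC^*$, in which every $c\ne1$ is good. The functions $X/Y$, $Y/Z$, $cZ/X$ and $Z$ identify its total space with $U^3\times\CC^*$, and its fibers with $Y_c\times\CC^*$. There is a section with $x_1=x_2=2+|c|$. Now apply Proposition \ref{prop:exact}.

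2. Let $T$ be the torus $|x_i-1|=\varepsilon_i$, $4\le i\le r$, where $\varepsilon_4$ is small and the other $\varepsilon_i$ are much smaller. On $T$, the function $c=(x_4\cdots x_r)^{-1}$ is close to $1$ and different from $1$. So the preimage $E_T\subset E_r$ of $T$ is a bundle over $T$ with fiber $Y_c$, and its fundamental group maps into $\SB_3\times\langle\alpha\rangle^{r-3}$. By part 1 and the five lemma, this map is an isomorphism.

The group is finitely presented, so some map $\Sigma\to E_T$ from a finite complex induces an isomorphism on $\pi_1$. The maps $x_i\mapsto x_i|x_i|^{\theta-1}$, $0<\theta\le1$, form an isotopy of $E_r$. For small $\theta$ they move the image of $\Sigma$ into the required region.
\end{proof}

\subsection{The configurations of Pappus and M\"obius}
We use identities between cross ratios of the kind which underlie the classical incidence theorems (cf. \cite{FP}).

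\begin{lemma}\label{lem:pappus}
The spaces $H_9(\pi_1(X(9,2));\CC)$ and $H_8(\pi_1(X(8,3));\CC)$ are infinite dimensional.
\end{lemma}

\begin{proof}
Represent $X=X(9,2)$ by $3\times6$ matrices and $X=X(8,3)$ by $4\times4$ matrices, as in subsection \ref{spaces}. Put $r=9$ and $r=8$ respectively. In each case we shall give a matrix $a$ with non-zero entries, and $r$ vanishing $2\times2$ minors of $a$, called \emph{tiles}. For a variable matrix, let $x_i$ be the quotient, in a suitable order, of the two products occurring in the $i$-th tile. The following will hold.
\begin{itemize}
\item[(i)] Each entry lies in two tiles, and occurs once in a numerator and once in a denominator. Any two tiles are joined by a chain of tiles sharing entries.
\item[(ii)] The first three tiles involve the first column. Given the other columns, all but one of the $x_i$ involving the first column can be prescribed freely, and they determine this column up to a scalar.
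\item[(iii)] Multiply the entries of the first column of $a$ by numbers of modulus one, keeping $x_4=\dots=x_r=1$. Then all minors other than the tiles are non-zero.
\end{itemize}

By (i), the $x_i$ define a map $X\to E_r$, and the only multiplicative relations among them are the powers of $x_1\cdots x_r=1$. In particular, the $x_i$ not involving the first column are independent monomials in the other columns. So they can be given arbitrary values near $1$ by a small continuous variation of those columns.

Together with (ii), this lifts the map $\Sigma\to E_r$ of Lemma \ref{lem:model} to the space of matrices. For small $\varepsilon$, the lift stays close to the compact set described in (iii), so the minors other than the tiles do not vanish on it. The tiles do not vanish either, since $x_i\ne1$. Thus the inclusion of $\SB_3\times\langle\alpha\rangle^{r-3}$ in $\SB_r$ factors through $\pi_1(X)$, and Lemma \ref{lem:SB} applies. It remains to give the two matrices.

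\emph{Nine lines.} Take
\[
a=\left(\begin{array}{ccc|ccc}1&9&3&3&1&9\\1&3&9&1&3&9\\1&1&1&1&1&1\end{array}\right).
\]
Denote the entries of a column by $X,Y,Z$. For each left column and each right column, exactly one of the functions $X/Y$, $Y/Z$, $Z/X$ has the same value on both. Each column uses each function once. These are the nine tiles, and $x_i$ is the left value divided by the right value. Properties (i) and (ii) are clear.

For (iii), regard the columns as points of the plane $Z=1$. The three coordinate points and the last five columns are joined by the following lines:
\begin{itemize}
\item the three coordinate lines;
\item $X=3$, $X=9$, $Y=3$, $Y=9$, $X=3Y$, $Y=3X$;
\item $X+Y=4$, $X+Y=12$, $4X-3Y=9$, $4Y-3X=9$;
\item $X=1$, $Y=1$, $X=Y$.
\end{itemize}
Only the lines of the second group contain three of the eight points, and they correspond to six of the tiles. Only the lines of the last group meet the torus $|X|=|Y|=1$, and they correspond to the other three tiles.

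\emph{Eight planes.} Let $p>0$ be small, put $q=p^2$, and take
\[
a=\begin{pmatrix}1&p&q&pq\\p&1&pq&q\\q&pq&1&p\\pq&q&p&1\end{pmatrix}.
\]
Four tiles have rows $12$ or $34$ and columns $13$ or $24$. The other four are their transposes. Let $(\epsilon_1,\dots,\epsilon_4)=(1,-1,-1,1)$. Give the entry $(i,j)$ the exponent $\epsilon_i\epsilon_j$ in the first four tiles, and $-\epsilon_i\epsilon_j$ in the others. Let $x_1,x_2,x_3$ correspond to the tiles involving the first column and the rows $12$, $13$, $24$. Then (i) and (ii) hold.

In (iii), the multipliers $y_1,\dots,y_4$ satisfy $y_3=y_4$. The two terms of a $2\times2$ minor which is not a tile have different orders in $p$. The determinant has a single term of lowest order, and so does the minor omitting row $i$ and column $j$, unless $i+j=5$. For $(i,j)=(1,4),(2,3),(3,2),(4,1)$, the parts of lowest order are, up to sign,
\[
pq\,(y_2+y_3-y_4),\qquad pq\,y_3,\qquad pq\,y_2,\qquad pq .
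\]
All four have modulus $pq$. So (iii) holds for small $p$.
\end{proof}

\subsection{Asphericity}

\begin{theorem}\label{thm:finite}
Let $k\ge1$ and $k'=n-k-2\ge1$.

1. If $\min(k,k')\ge2$ and $\max(k,k')\ge5$, then $H_9(\pi_1(X(n,k));\CC)$ is infinite dimensional. If $\min(k,k')\ge3$, the same holds for $H_8$. In these cases none of the groups of Theorem \ref{thm:main} is of type $FP_9$, and $X(n,k)$ is not aspherical.

2. If $\min(k,k')=1$ or $k=k'=2$, then $X(n,k)$ is aspherical.
\end{theorem}

\begin{proof}
1. The section in Theorem \ref{thm:exact}(2) makes $X(n-1,k)$ a retract of $X(n,k)$. By the Gale transform, so is $X(n-1,k-1)$. Hence the statements on homology follow from Lemma \ref{lem:pappus}. The group $\pi_1(X(n,k))$ is a direct factor of the other groups, and $X(n,k)$ has the homotopy type of a finite complex. This gives the remaining statements.

2. The case $\min(k,k')=1$ is classical \cite{FN}. The case of six lines follows by combining two known theorems. Let $L$ be the odd unimodular lattice of signature $(2,4)$ and $\mathcal D$ its Hermitian symmetric domain. Let $\mathcal H\subset\mathcal D$ be the union of the divisors $\rho^\perp$ with $\rho\in L$, $\rho^2=-1$. Let $O$ be the group of isometries of $L$ which preserve $\mathcal D$ and are congruent to $1$ modulo $2$. By \cite{MSY}, the periods of the $K3$ double planes branched along the six lines identify $X(6,2)$ with $(\mathcal D\setminus\mathcal H)/O$.

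The group $O/\{\pm1\}$ acts freely on $\mathcal D\setminus\mathcal H$. Indeed, an element $g\in O$ fixing a point has finite order, so $g^2=1$. As $(1\pm g)/2$ are integral, $L$ is the orthogonal sum of the two eigenlattices. If $g\neq\pm1$, one of them is non-zero, unimodular, negative definite and orthogonal to the fixed point. Having rank at most $4$, it contains a vector of square $-1$.

If two components $\rho^\perp$ and $\rho'^\perp$ of $\mathcal H$ meet, then $\rho,\rho'$ span a definite lattice, so $\rho\cdot\rho'=0$. Allcock \cite{Al} proved that, in a complete simply connected manifold of non-positive curvature, the complement of a locally finite family of complete totally geodesic submanifolds of codimension two meeting orthogonally is aspherical. Hence $\mathcal D\setminus\mathcal H$ and $X(6,2)$ are aspherical.
\end{proof}

\begin{theorem}\label{thm:MS}
Let $\A$ be very generic and $n>k\ge1$. The complement of $\B(n,k,\A)$ is aspherical if and only if $k=1$, $n\le k+2$ or $(n,k)=(5,2)$. If $k\ge3$ and $n\ge k+3$, then $H_3(P(n,k);\CC)$ is infinite dimensional.
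\end{theorem}

\begin{proof}
Braid arrangements and central arrangements of rank at most two are aspherical. The ten lines joining five points in general position have constant combinatorics, so $X(6,2)\to X(5,2)$ is a locally trivial fibration. Its base and total space are aspherical by Theorem \ref{thm:finite}. Hence so is its fiber, which is the projectivized complement of the essential part of $\B(5,2,\A)$.

Forgetting the last coordinate maps the complement for $(n,k)$ to the complement for $(n-1,k)$. This map has a section, obtained by taking $x_n$ large. So it remains to treat $(n,k)=(6,2)$, and $n=k+3\ge6$.

No two of the sets $123$, $156$, $246$, $345$ interlace. By Proposition \ref{prop:MS}, the corresponding generators of $P(6,2)$ commute. The ordered product of all generators is central, and these five elements are independent in the abelianization. So $P(6,2)$ contains $\ZZ^5$. The complement has the homotopy type of a complex of dimension $4$, and therefore is not aspherical.

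Let $n=k+3\ge6$. Then $P(n,k)=\ZZ\times\pi_1(\Omega)$, where $\Omega\subset\PP^2$ is the complement of the lines joining $n$ general points. The surface $Y_c$ is the complement of the sides of a triangle $p_1p_2p_3$ and of three further lines $l_i\ni p_i$. Choose a map $\Sigma\to Y_c$ from a finite complex which induces an isomorphism on $\pi_1$.

Take the $p_i$ as three of the $n$ points. Place the others on the lines $l_i$, very close to the $p_i$, with at least one on each line. Then perturb these further points into a general configuration. Every joining line is now close to one of the six lines, so $\Sigma$ maps into $\Omega$.

The sides of the triangle and three joining lines through the $p_i$, close to the $l_i$, give an inclusion $\Omega\to Y_{c'}\subset U^3$. On $\Sigma$ it is close, hence homotopic in $U^3$, to the original map. By Lemma \ref{lem:model}, $\SB_3$ is a retract of $\pi_1(\Omega)$. Lemma \ref{lem:SB} with $r=3$ completes the proof.
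\end{proof}

\end{document}
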